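\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\gpl}{gpl}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\dep}{dep}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Words whose prefixes are products of\\ few palindromes in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an infinite word whose prefixes have bounded palindromic length in the free group is ultimately periodic, which answers a question of Saarela. This follows from a structure theorem for finite words: if every prefix of $w$ is a product of at most $R$ palindromes in the free group, then $w$ can be built from letters by products and powers nested to depth $O(R)$.
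\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{palindromic length} $\pl(w)$ of a word $w$ is the least number of palindromes whose concatenation is $w$. For example, $\texttt{referee}=\texttt{refer}\cdot\texttt{ee}$ has palindromic length $2$, while \texttt{text} has palindromic length $4$. \cite{FPZ} conjectured that an infinite word whose factors have bounded palindromic length must be ultimately periodic. They proved that palindromic length is unbounded in every infinite word with finite critical exponent. Words with arbitrarily high powers turned out to be much harder. \cite{Frid18} treated the Sturmian words, and the full conjecture was proved by \cite{Ruk}.

The same notion makes sense in the free group, where palindromes may contain inverse letters and may cancel each other \citep{BST}. We write $\gpl(w)$ for this \emph{group palindromic length}. For example,
\[
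\texttt{text}=(\texttt{tet})(\texttt{t}^{-1}\texttt{t}^{-1})(\texttt{txt}).
\]
The same identity shows that every word $uabu^R$, where $a,b$ are letters and $u^R$ is the reversal of $u$, has group palindromic length at most $3$. Its ordinary palindromic length can be arbitrarily large. In view of this gap, \cite{Saarela} asked the following question.
\begin{quote}
Is there an infinite word, not ultimately periodic, whose factors have bounded palindromic length in the free group?
\end{quote}
The proof of \cite{Ruk} works with palindromes that occur in the word, so it does not apply here. Recently, \cite{Liao} and \cite{DFNT} showed how to compute $\gpl$ and described the elements on which it takes a given value. Their results concern one element at a time, whereas the question concerns all factors of a word at once.

We show that the answer is no. Let the \emph{width} $\wid(w)$ of a finite word be the largest group palindromic length of its prefixes. Let its \emph{depth} $\dep(w)$ be the least nesting depth of an expression that builds $w$ from letters by products of two words and by integer powers. Thus $((\texttt{01})^{1000}\texttt{2})^{50}$ has depth at most $4$. Our main result is that
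\[
\dep(w)\le 2400\,\wid(w)
\]
for every finite word $w$, over any alphabet and with no assumption on its repetitions. The inequality is optimal up to the constant, which we have not tried to minimize. No lower bound on the width in terms of length alone is possible, even for Sturmian words, whose palindromic length can grow arbitrarily slowly \citep{AP}. Table~\ref{tab} lists the consequences. Since $\gpl\le\pl$, our lower bounds hold for ordinary palindromic length as well, and we recover Rukavicka's theorem without using it.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
Objects & Result & Theorem\\
\hline
finite words & depth is at most linear in width & \ref{thm:main}\\
infinite words & bounded width iff of the form $u(pq)^\omega$, & \ref{thm:infinite}\\
 & where $p$ and $q$ are palindromes & \\
languages & $\gpl$ bounded on prefixes iff $\pl$ bounded on factors & \ref{thm:lang}\\
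Sturmian words & exact order of growth of the width & \ref{thm:sturm}\\
\hline
\end{tabular}
\caption{Words whose prefixes are products of few palindromes.}\label{tab}
\end{table}

We share our theme with the work of \cite{DMO} on the trade-off between palindromes and repetitions in ternary words. They describe the extremal words by structure theorems. They measure repetitions by comparing a factor with its shortest return word, following \cite{DDP}, and they carry this information from one level of a morphism to the next by means of synchronization points. Our proof loosely resembles theirs, with a different meaning of ``few palindromes''. No morphism is available, so we construct the levels directly. Synchronization comes from factors that we call \emph{markers}. A return word to a marker has at least a third of the length of the marker, however high the powers in the surrounding word are.

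Several ingredients are borrowed. The passage from palindromes in the free group to noncrossing matchings appears in \cite{Liao}; see also \cite{Dyer} and \cite{GK}. Playing exponentially many positions against a smaller number of descriptions is the strategy of \cite{FPZ} and \cite{Ruk}, and our separated sets play the part of Rukavicka's base positions. The alternation of products and powers is in the spirit of recompression \citep{Jez}.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:match} replaces palindromes by matchings. Section~\ref{sec:rank} constructs the levels and finds exponentially many separated prefixes in every deep word. In Section~\ref{sec:hair}, we dismantle a prefix level by level. In Section~\ref{sec:main}, we show that a short record of this process tells separated prefixes apart, which gives the main result. Saarela's question is answered in Section~\ref{sec:bounded}, and Sturmian words are treated in Section~\ref{sec:sturm}. No proof relies on a computer.

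\section{Preliminaries}\label{sec:pre}

Let $u=u_1\cdots u_n$ be a word, where the $u_i$ are letters. Its \emph{positions} are $1,\dots,n$. Its \emph{points} are $0,\dots,n$, thought of as lying between the letters. For points $a\le b$, we write $u[a,b]=u_{a+1}\cdots u_b$, and the points $c$ with $a<c<b$ are \emph{interior} to this occurrence. A \emph{segment} is a nonempty interval of positions, which we identify with the factor that it carries. Two words are \emph{comparable} if one is a prefix of the other. The empty word $\varepsilon$ counts as a palindrome.

The \emph{exponent} of a nonempty word is its length divided by its least period. We use the theorem of Fine and Wilf in the following form: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ \citep[Chapter 8]{Lothaire}.

An element of the free group on the alphabet is a \emph{palindrome} if its freely reduced word reads the same in both directions. We let $\gpl(w)$ be the least number of such palindromes with product $w$, and
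\[
\wid(w)=\max\{\gpl(u): u\text{ is a prefix of }w\}.
\]
The inverse of a palindrome is a palindrome, so every factor $u$ of $w$ satisfies $\gpl(u)\le 2\wid(w)$.

The words of \emph{depth} $0$ are those of length at most $1$. A word has depth at most $D+1$ if it equals $uv$ or $u^e$, where $u$ and $v$ have depth at most $D$ and $e$ is a positive integer. Erasing all occurrences of a letter does not increase the depth.

From now on, a word is called \emph{reduced} if it has no two equal adjacent letters. We write $u\equiv v$ if $u$ and $v$ are equal in the group generated by the letters subject to $aa=1$ for each letter $a$. Each word is equivalent to a unique reduced word, obtained by cancelling factors $aa$, and $uu^R\equiv\varepsilon$.

\section{Matchings}\label{sec:match}

A \emph{matching} of $u$ is a set of disjoint pairs of positions, called \emph{arcs}, with two properties: the ends of each arc carry the same letter, and no two arcs $\{i,j\}$, $\{i',j'\}$ satisfy $i<i'<j<j'$. The \emph{norm} $\norm{u}$ is the least number of positions left unmatched by a matching. A matching that attains this number is \emph{optimal}.

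A \emph{stem} is a set of arcs $\{a+i,\,b+1-i\}$, $1\le i\le \ell$, where $2\le 2\ell\le b-a$. Its \emph{span} is $u[a,b]$. Its \emph{arms} are $u[a,a+\ell]$ and $u[b-\ell,b]$, which are reversals of each other.

\begin{lemma}\label{lem:norm}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item We have $\norm{uv}\le\norm u+\norm v$. If $u\equiv v$, then $\norm u=\norm v$.
\item A matching of a reduced word with $k$ unmatched positions is a disjoint union of at most $2k$ stems. In particular, a nonempty reduced word has positive norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality is clear, and so is $\norm{xaay}\le\norm{xy}$. Conversely, take a matching of $xaay$ and remove the two displayed positions with their arcs. If both were matched to other positions, join their partners. This creates no crossing: the arcs can be drawn as disjoint curves above the word, and we have connected two curves at adjacent feet. In no case does the number of unmatched positions increase.

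(b) Split the matching into maximal stems. Under nesting, these stems and the unmatched positions form a forest. No arc joins adjacent positions, so every stem has a child, and the leaves are the $k$ unmatched positions. If a stem has only one child, then by maximality that child is a leaf. Hence at most $k$ stems have one child. A forest with $k$ leaves also has at most $k$ vertices with two or more children.
\end{proof}

Let $\#$ be a new letter. For $w=w_1\cdots w_n$, put $\widehat w=w_1\#w_2\#\cdots w_n\#$. This word is reduced.

\begin{lemma}\label{lem:pad}
We have $\norm{\widehat w}\le 2\gpl(w)$, and every prefix of $\widehat w$ has norm at most $2\wid(w)$.
\end{lemma}

\begin{proof}
The map $a\mapsto a\#$ extends to a homomorphism from the free group to the group of words modulo $\equiv$. It sends $a^{-1}$ to $\#a\equiv(\#a\#)\#$. So the image of a nontrivial palindrome is $t_1\#t_2\#\cdots t_m\#$, where each $t_i$ has the form $a$ or $\#a\#$, and $t_i=t_{m+1-i}$. This word is $P\#$ for a palindrome $P$ of odd length, and $\norm P\le1$.

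If $\gpl(w)=R\ge1$, we obtain $\widehat w\equiv P_1\#\cdots \#P_R\#$. Also, $\widehat w$ without its last letter is equivalent to $P_1\#\cdots\#P_R$. Both words have norm at most $2R$. Applying this to all prefixes of $w$ gives the second statement.
\end{proof}

Let $\mathcal C$ be a family of disjoint segments of $u$, and let $g$ be the word left after deleting them. Any matchings of $g$ and of the members of $\mathcal C$ combine into a matching of $u$. Therefore
\[
\norm u\le\norm g+\sum_{C\in\mathcal C}\norm C .
\]
We call $\mathcal C$ \emph{tight} if equality holds. Equivalently, some optimal matching of $u$ has no arc with exactly one end in $C$, for any $C\in\mathcal C$. Such a matching restricts to an optimal matching of each member. The empty family is tight.

\section{Levels and markers}\label{sec:rank}

Let $F_0$ be the set of words of length at most $1$. Write $F_j^2=\{uv:u,v\in F_j\}$, and define
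\[
F_{j+1}=F_j^2\ \cup\ \{\text{factors of }z^\omega : z\neq\varepsilon,\ z^3\in F_j^2\}.
\]
These sets increase with $j$, and $F_j$ contains all words of length at most $2^j$. Let $n_j(u)$ be the least number of words of $F_j$ whose product is $u$. Thus $n_j(\varepsilon)=0$ and $n_0(u)=|u|$. We will often use the fact that a factor of $z^\omega$ of length at most $2|z|$ is a factor of $z^3$.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item The sets $F_j$ and $F_j^2$ are closed under taking factors and under reversal.
\item If $x\ne\varepsilon$ and $x^3\in F_j$, then every factor of $x^\omega$ is in $F_j$.
\item Every word of $F_j$ has depth at most $3j$.
\item If $u\in F_{j+1}$ has exponent at most $9$, then $n_j(u)\le 10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows by induction on $j$.

(b) There is nothing to prove for $F_0$. Let $x^3\in F_{j+1}$. If $x^3\in F_j^2$, the definition applies. Otherwise, $x^3$ is a factor of some $z^\omega$ with $z^3\in F_j^2$, but not a factor of $z^3$. Then $3|x|>2|z|$, so $|x^3|\ge|x|+|z|$. Hence $x^3$ has period $\gcd(|x|,|z|)$. It also contains a conjugate of $z$, so $x^\omega$ and $z^\omega$ have the same factors.

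(c) By induction, the words of $F_j^2$ have depth at most $3j+1$. Any other word of $F_{j+1}$ is $x^ex'$, where $x$ is a conjugate of a word $z$ with $z^3\in F_j^2$, and $x'$ is a prefix of $x$. Both $x$ and $x'$ lie in $F_j^2$, so the depth is at most $3j+3$.

(d) Suppose that $u\notin F_j^2$. Then $u$ is a factor of some $z^\omega$ with $z^3\in F_j^2$, and $|u|\le 9|z|$. So $u$ is a product of five factors of $z^3$.
\end{proof}

By (a), the function $n_j$ is invariant under reversal and does not increase on passing to a factor. Cutting a word at a point splits at most one term of a factorization, and $F_j^2\subseteq F_{j+1}$. Hence
\begin{equation}\label{eq:n}
\sum_{i=0}^{s}n_j(x_i)-s\le n_j(x_0\cdots x_s)\le\sum_{i=0}^{s}n_j(x_i),
\qquad n_{j+1}(x)\le\frac{n_j(x)+1}{2}.
\end{equation}

The \emph{greedy $j$-factorization} of $u$ is obtained by repeatedly removing the longest prefix that lies in $F_j$. Since $F_j$ is closed under taking factors, it has exactly $n_j(u)$ terms. The points between consecutive terms are the \emph{$j$-cuts} of $u$. The same closure property gives two facts.
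\begin{enumerate}[label=(G\arabic*)]
\item If $u$ is a prefix of $v$, then the $j$-cuts of $u$ are the $j$-cuts of $v$ that are smaller than $|u|$.
\item Every occurrence in $u$ of a word outside $F_j$ has a $j$-cut of $u$ as an interior point.
\end{enumerate}

A \emph{$j$-marker} is a word outside $F_j$ of the form $xa$ or $ax$, where $x\in F_j$ and $a$ is a letter. The reversal of a $j$-marker is a $j$-marker.

\begin{lemma}\label{lem:marker}
Let $X$ be a $j$-marker.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $f\notin F_j$ has period $p$, then every common factor of $f$ and $X$ has length at most $3p$.
\item In any word, two distinct occurrences of $X$ start at least $|X|/3$ apart.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A longer common factor lies in $F_j$ after removing at most one letter. Then $F_j$ contains a factor $z^3$ of $f$ with $|z|=p$. Since $f$ is a factor of $z^\omega$, Lemma~\ref{lem:F}(b) gives $f\in F_j$, a contradiction.

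(b) If the distance $p$ is less than $|X|$, then $p$ is a period of $X$. Apply (a) with $f=X$.
\end{proof}

A set $Y$ of points of a word $v$ is \emph{separated} if $v[y,y']$ has exponent at most $9$ for all $y<y'$ in $Y$.

\begin{lemma}\label{lem:sep}
Every word outside $F_{3i}$ has a separated set of $2^i$ points.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. Put $j=3i$ and let $v\notin F_{j+3}$. Then $n_j(v)>8$. The product of two consecutive greedy terms is never in $F_j$, so $v$ is a product $v'v''v'''$ of three words outside $F_j$.

Let $X$ be the shortest prefix of $v''$ outside $F_j$, and write $v=v'Xs$. Let $X_1$ be the shortest suffix of $v'$ outside $F_j$, and let $X_2$ be the shortest prefix of $s$ outside $F_j$. Then $X_1XX_2$ is a factor of $v$ made of three $j$-markers.

By induction, each of $X_1$ and $X_2$ has a separated set of $2^i$ points. As sets of points of $v$, they are disjoint. Let $f$ be the factor from a point of the first set to a point of the second, and let $p$ be its least period. Since $f$ contains $X$, it is not in $F_j$. By Lemma~\ref{lem:marker}(a), its parts in $X_1$, $X$ and $X_2$ each have length at most $3p$. So $|f|\le9p$, and the union of the two sets is separated.
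\end{proof}

\section{Removing hairpins}\label{sec:hair}

A \emph{$j$-hairpin} is a word $czc^R$ with $n_j(c)\ge3$. For each reduced word $u$ and each $j$, fix a tight family of $j$-hairpins in $u$ whose total length is as large as possible. The family may be empty. Write
\[
u=g_0H_1g_1\cdots H_tg_t,
\]
where $H_1,\dots,H_t$ are its members. Let $u^+$ be the reduced word equivalent to $g_0g_1\cdots g_t$. We call the passage from $u$ to $u^+$ the \emph{step at level $j$}.

\begin{lemma}\label{lem:step}
The step at level $j$ has the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item We have $t\le\norm u-\norm{u^+}$, and $u^+$ is obtained from $u$ by deleting a tight family of at most $t$ segments.
\item We have $\sum_{i=0}^t n_j(g_i)\le n_j(u^+)+9t$.
\item Every tight family $\mathcal C$ in $u^+$ satisfies $\sum_{C\in\mathcal C}n_j(C)\le 9\sum_{C\in\mathcal C}\norm C+8t$.
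\end{enumerate}
\end{lemma}

\begin{proof}
Tightness and Lemma~\ref{lem:norm} give $\norm u=\norm{u^+}+\sum_i\norm{H_i}\ge\norm{u^+}+t$.

Fix a sequence of cancellations leading from $g_0\cdots g_t$ to $u^+$. Let $M_0$ be the set of cancelled pairs, viewed as arcs of $u$. Call a position of $u$ \emph{deleted} if it belongs to some $H_i$ or to an arc of $M_0$. Let $D_1,\dots,D_s$ be the maximal segments of deleted positions. All positions between the ends of an arc of $M_0$ are deleted, so each such arc lies within one $D_k$. Each $D_k$ contains some $H_i$, since otherwise it would be a nonempty reduced word of norm $0$. Thus $s\le t$.

Let $\mathcal C$ be a tight family in $u^+$, possibly empty. Let $M_1$ be an optimal matching of $u^+$ that witnesses this, viewed on the undeleted positions of $u$. Let $M_2$ be a union of optimal matchings of the $H_i$. Then $M=M_0\cup M_1\cup M_2$ is a matching of $u$, and it is optimal by the first line of the proof. No arc of $M$ has exactly one end in a given $D_k$. This proves (a).

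We claim that if a stem of $u$ is contained in $M_0$ or in $M_1$, then its arms $c$ and $c^R$ satisfy $n_j(c)\le2$. Otherwise its span $H$ is a $j$-hairpin. The first and last positions of $H$ lie in no $H_i$, so each $H_i$ is either strictly inside $H$ or disjoint from it. No arc of $M$ has exactly one end in $H$, or exactly one end in a given $H_i$. So $H$ and the $H_i$ disjoint from it form a tight family of $j$-hairpins of greater total length. This contradiction proves the claim.

(b) In each $D_k$, replace every $H_i$ by a new letter of its own. We obtain reduced words in which $M_0$ leaves only the new letters unmatched. By Lemma~\ref{lem:norm}(b), $M_0$ is a union of at most $2t$ stems. Their arms contain no new letters, so they are also stems of $u$. Thus the words $g_i$ split into at most $4t$ arms and at most $t+1$ undeleted segments, and the product of these segments is $u^+$. The claim and \eqref{eq:n} give $\sum_i n_j(g_i)\le 8t+n_j(u^+)+t$.

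(c) For $C\in\mathcal C$, take the segment of $u$ from the first to the last position of $C$. Suppose that it contains $s_C$ of the segments $D_k$, and replace each of these by a new letter of its own. We obtain a reduced word in which $M_1$ leaves $\norm C+s_C$ positions unmatched. As in (b), it follows that $C$ is a product of $\norm C$ letters and at most $4(\norm C+s_C)$ arms of stems of $u$ contained in $M_1$. By the claim, $n_j(C)\le9\norm C+8s_C$. Finally, $\sum_C s_C\le t$.
\end{proof}

We now perform the steps from the top level downwards. Note that the bound below involves the sum of the norm and the number of levels, and not their product.

\begin{lemma}\label{lem:sum}
Let $h\ge1$, and let $U_h\in F_h$ be reduced with $\norm{U_h}\le r$. For $j=h-1,\dots,0$, let $U_j$ be obtained from $U_{j+1}$ by the step at level $j$, and let $t_j$ be the number of hairpins removed. Put $N_j=n_j(U_j)$. Then
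\[
\sum_{j=0}^{h-1}t_j\le r\qquad\text{and}\qquad\sum_{j=0}^{h}N_j\le36r+h .
\]
\end{lemma}

\begin{proof}
Put $\Delta_j=\norm{U_{j+1}}-\norm{U_j}$ for $0\le j<h$, and $\Delta_{-1}=\norm{U_0}$. These numbers have sum at most $r$. By Lemma~\ref{lem:step}(a), we have $t_j\le\Delta_j$, which gives the first inequality. Applying Lemma~\ref{lem:step}(c) to the whole word $U_0$ gives $N_0\le9\Delta_{-1}+8\Delta_0$.

Let $1\le j<h$. By Lemma~\ref{lem:step}(a) at level $j-1$, the word $U_j$ consists of a tight family of total norm $\Delta_{j-1}$ and at most $t_{j-1}+1$ other segments, whose product is $U_{j-1}$. By Lemma~\ref{lem:step}(c) at level $j$, the sum of $n_j$ over the tight family is at most $9\Delta_{j-1}+8t_j$. By \eqref{eq:n}, its sum over the other segments is at most $(N_{j-1}+2t_{j-1}+1)/2$. Hence
\[
N_j\le\tfrac12N_{j-1}+\tfrac12+10\Delta_{j-1}+8\Delta_j .
\]
So $S=N_0+\dots+N_{h-1}$ satisfies $S\le\frac12S+\frac12(h-1)+18r$. Thus $S\le36r+h-1$, and $N_h\le1$.
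\end{proof}

\section{The structure theorem}\label{sec:main}

We first describe a single step by a short list of small integers. We then join the lists of all steps and count.

\subsection{The record of a step}

Consider a step at level $j$ from $u$ to $u^+$, with $t\ge1$ hairpins $H_i=u[a_i,b_i]=c_iz_ic_i^R$. We cannot afford to record the points $a_i$ and $b_i$, because they may lie anywhere in a very high power. We record only enough to recognize the words between the hairpins.

\medskip\noindent\textbf{Blocks.}
Let $Z$ be the last term of the greedy $(j+1)$-factorization of $u$. Cut $u$ at all of its $(j+1)$-cuts, and also at the last $j$-cut of $Z$ if there is one. The pieces $B_0,B_1,\dots$ are the \emph{blocks}. There are at most $n_{j+1}(u)+1$ blocks. They all lie in $F_{j+1}$, and the last one lies in $F_j$.

\medskip\noindent\textbf{Windows.}
Put $s_0=0$. Suppose that $s_{i-1}\le a_i$ has been defined, where $1\le i\le t$. In the greedy $j$-factorization of $u[s_{i-1},|u|]$, let $x$ be the first term that begins at or after the point $a_i$. The factor from $a_i$ to the beginning of $x$, or to the end of $u$ if there is no such term, lies in $F_j$. Since $n_j(c_i)\ge3$, the term $x$ exists and ends strictly before $c_i$ does.

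Let $X_i$ be $x$ followed by the next letter of $u$. It is a $j$-marker. Let $\alpha_i$ be the prefix of $c_i$ that ends with this occurrence of $X_i$, so that $n_j(\alpha_i)\le3$. Put $s_i=b_i-|\alpha_i|$.

With $\alpha_0=\alpha_{t+1}=\varepsilon$, the \emph{windows} are the factors
\[
f_i=\alpha_i^R\,g_i\,\alpha_{i+1}\qquad(0\le i\le t),
\]
where $f_i$ starts at the point $s_i$. Put $q_i=n_j(f_i)$. The construction and Lemma~\ref{lem:step}(b) give
\begin{equation}\label{eq:windows}
f_0f_1\cdots f_t\equiv u^+\qquad\text{and}\qquad\sum_{i=0}^tq_i\le n_j(u^+)+15t .
\end{equation}
For $i<t$, the last term of the greedy $j$-factorization of $f_i$ is a single letter, by (G1). We note two properties of the windows.
\begin{enumerate}[label=(W\arabic*)]
\item For $i<t$, in any word that begins with $f_i$, the shortest prefix on which $n_j$ equals $q_i$ is $f_i$.
\item For $i\ge1$, the window $f_i$ begins with $X_i^R$, and $X_i$ is the product of the last two terms of the greedy $j$-factorization of $f_{i-1}$.
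\end{enumerate}

\noindent\textbf{Labels.}
For $1\le i\le t$, let $B_{m_i}$ be the block containing the first letter of $f_i$. Put $m_0=0$, so that $m_0\le m_1\le\dots\le m_t\le n_{j+1}(u)$. We define integers $k_i$ and $\delta_i$ in two cases.

\begin{description}
\item[Case A:] the window $f_i$ lies within $B=B_{m_i}$. Since $f_i\notin F_j$, this block is not the last one, and therefore $i<t$. Let $\sigma$ be the point of $B$ where the \emph{first} occurrence of the word $f_i$ in $B$ starts.

We have $B[0,\sigma]\in F_j^2$. This is clear if $B\in F_j^2$. Otherwise $B$ is a factor of some $z^\omega$ with $z^3\in F_j^2$, and $\sigma<|z|$ by minimality.

By (G1), at most two $j$-cuts of $B$ are less than or equal to $\sigma$. By (G2), there is a first $j$-cut $\kappa>\sigma$, and $\kappa-\sigma<|X_i|$. Define $k_i\le3$ by saying that $\kappa$ is the $k_i$-th $j$-cut of $B$, and put
\[
\delta_i=\lfloor3(\kappa-\sigma)/|X_i|\rfloor\in\{0,1,2\}.
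\]

\item[Case B:] the window $f_i$ extends beyond the point $\beta$ of $u$ where $B_{m_i}$ ends. The greedy $j$-factorization of $u[0,\beta]^R$ divides $u[0,\beta]$ at points $\beta=\kappa_1>\kappa_2>\cdots$, the last of which is $0$. Let $k_i$ be the largest index with $\kappa_{k_i}>s_i$. Then $k_i=n_j(u[s_i,\beta])\le q_i$.

The word $u[s_i,\kappa_{k_i}]$ lies in $F_j$, so it is shorter than the marker $X_i^R$ that starts at $s_i$. Put
\[
\delta_i=3+\lfloor3(\kappa_{k_i}-s_i)/|X_i|\rfloor\in\{3,4,5\}.
\]
\end{description}

The \emph{record} of the step is the list
\[
n_{j+1}(u),\quad n_j(Z)\bmod 11,\quad q_0,\quad (q_i,\ m_i-m_{i-1},\ k_i,\ \delta_i)_{1\le i\le t}.
\]
It consists of $3+4t$ nonnegative integers. In both cases $k_i\le q_i+1$, since $q_i\ge2$. By \eqref{eq:windows}, the sum of the entries is at most
\begin{equation}\label{eq:record}
2n_{j+1}(u)+10+2\bigl(n_j(u^+)+15t\bigr)+6t\ \le\ 2n_{j+1}(u)+2n_j(u^+)+46t .
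\end{equation}

\begin{lemma}\label{lem:sync}
Let $u$ and $u'$ be comparable reduced words with $u'\equiv ud$, where $d$ is a nonempty reduced word of exponent at most $9$. Suppose that their steps at level $j$ remove at least one hairpin and have the same record. Then $(u')^+\equiv u^+d$.
\end{lemma}

\begin{proof}
By exchanging the two words and reversing $d$ if necessary, we may assume that $u$ is a prefix of $u'$. Then $u'=ud$. Primes will denote the objects attached to $u'$.

We first compare the blocks. Since $n_{j+1}(u)=n_{j+1}(u')$, the two words have the same $(j+1)$-cuts by (G1). So $Z'=Zd$, and $d\in F_{j+1}$. By Lemma~\ref{lem:F}(d),
\[
0\le n_j(Z')-n_j(Z)\le n_j(d)\le10 .
\]
The record shows that this difference is divisible by $11$, so it is $0$. Hence $Z$ and $Z'$ have the same $j$-cuts. Thus $u$ and $u'$ are cut into blocks at the same points, and only their last blocks differ.

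We now show by induction that $f_i'=f_i$ for $i<t$, and that $f_t'=f_td$. For $i=0$, this follows from (W1). Let $1\le i\le t$ and suppose that $f_{i-1}'=f_{i-1}$. Then $X_i'=X_i$ by (W2). Since $\delta_i'=\delta_i$, the two windows fall under the same case. In either case $B_{m_i}$ is not the last block, so it is common to both words.

In Case A, the number $k_i$ selects the same $j$-cut $\kappa$ of this block for both words. The equality $\delta_i'=\delta_i$ gives $|\sigma-\sigma'|<|X_i|/3$. The marker $X_i^R$ occurs in the block at both $\sigma$ and $\sigma'$, so $\sigma=\sigma'$ by Lemma~\ref{lem:marker}(b). As $i<t$, property (W1) gives $f_i'=f_i$.

In Case B, the prefix $u[0,\beta]$ is common to both words, and hence so is the point $\kappa_{k_i}$. Thus $|s_i-s_i'|<|X_i|/3$. The marker $X_i^R$ occurs in $u'$ at both $s_i$ and $s_i'$, so $s_i=s_i'$ by Lemma~\ref{lem:marker}(b). If $i<t$, then $f_i'=f_i$ by (W1). If $i=t$, then the windows run to the ends of $u$ and $u'$, so $f_t'=f_td$.

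The lemma now follows from \eqref{eq:windows}.
\end{proof}

\subsection{Counting separated points}

\begin{proposition}\label{prop:count}
Let $h,r\ge1$ be integers. Let $v\in F_h$ be a reduced word all of whose prefixes have norm at most $r$. Then every separated set $Y$ of points of $v$ satisfies
\[
|Y|\le(50+2h/r)^{12r}.
\]
\end{proposition}

\begin{proof}
For $y\in Y$, apply Lemma~\ref{lem:sum} to $U_h=v[0,y]$. Let the \emph{flag} of $U_j$ be $1$ if $y\ge1$ and $U_j$ ends with the letter $v_y$, and $0$ otherwise. Call a level $j$ \emph{active} if $t_j\ge1$.

The \emph{code} of $y$ begins with $N_0$ and the flag of $U_0$. For each active level $j$, in increasing order, it then lists:
\begin{itemize}
\item the number $t_j$;
\item the difference between $j$ and the preceding active level, or $j$ itself for the first one;
\item the flag of $U_{j+1}$;
\item the record of the step from $U_{j+1}$ to $U_j$.
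\end{itemize}
An active level contributes $6+4t_j\le10t_j$ entries, so there are at most $2+10r\le12r$ entries. We append zeros to obtain exactly $12r$. The data can be read back from the code, since the part for an active level begins with the positive number $t_j$, which determines its length.

By \eqref{eq:record} and Lemma~\ref{lem:sum}, the sum of the entries is at most
\[
1+h+48r+4\sum_{j=0}^hN_j\le193r+5h .
\]
So the number of possible codes is at most
\[
\binom{205r+5h}{12r}\le\left(\frac{\mathrm e\,(205r+5h)}{12r}\right)^{12r}\le(50+2h/r)^{12r}.
\]

It remains to show that points $y<y'$ of $Y$ have different codes. Suppose not. Let $U_j$ and $U_j'$ be the corresponding words, and put $d=v[y,y']$. This is a nonempty reduced word of exponent at most $9$.

Observe that if $U_j'\equiv U_jd$ and the flags of $U_j$ and $U_j'$ agree, then these two words are comparable. Indeed, if both flags are $1$, then $U_j$ ends with $v_y$, while $d$ begins with $v_{y+1}\ne v_y$. So $U_jd$ is reduced and equals $U_j'$. If both flags are $0$, then $U_j'$ does not end with $v_{y'}$, which is the first letter of $d^R$. So $U_j'd^R$ is reduced and equals $U_j$.

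We have $U_h'=U_hd$. Suppose that $U_{j+1}'\equiv U_{j+1}d$. If level $j$ is inactive, then its step changes neither word. If it is active, then the two words are comparable by the observation, and Lemma~\ref{lem:sync} applies. In both cases $U_j'\equiv U_jd$.

Hence $U_0'\equiv U_0d$. The flags of $U_0$ and $U_0'$ agree, so these words are comparable. Both have length $N_0$, so they are equal. Thus $d\equiv\varepsilon$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $w$ be a nonempty word of width $R$. Then $\widehat w\in F_{800R}$, and
\[
\dep(w)\le2400R .
\]
\end{theorem}

\begin{proof}
Put $r=2R$. By Lemma~\ref{lem:pad}, all prefixes of the reduced word $\widehat w$ have norm at most $r$. Let $h$ be least such that $\widehat w\in F_h$. Then $h\ge1$. Lemma~\ref{lem:sep} with $i=\lfloor(h-1)/3\rfloor$ and Proposition~\ref{prop:count} give
\[
2^{(h-3)/3}\le(50+2h/r)^{12r}.
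\]
So $x=h/r$ satisfies $x\le3+36\log_2(50+2x)$. The right side is less than $363$ at $x=400$, and its derivative is less than $1$ for $x\ge400$. Hence $h<400r=800R$. By Lemma~\ref{lem:F}(c), we get $\dep(w)\le\dep(\widehat w)\le2400R$.
\end{proof}

\begin{example}\label{ex}
The linear bound cannot be improved. Let $W_0=\varepsilon$ and $W_i=W_{i-1}a_ib_iW_{i-1}^R$, where all the letters $a_i$ and $b_i$ are distinct. Since $a_i$ and $b_i$ are adjacent and occur only once in $W_i$, induction shows that $W_i$ contains no square and no palindrome of length greater than $1$. So $\pl(W_i)=|W_i|=2^{i+1}-2$, and $\dep(W_i)\ge\log_2|W_i|\ge i$ for $i\ge1$.

On the other hand, $\gpl(W_i)\le3$, because $uabu^R=(uau^R)(uu^R)^{-1}(ubu^R)$ in the free group. A prefix of $W_i$ is either a prefix of $W_{i-1}a_i$, or equals $W_i(p^R)^{-1}$ for a prefix $p$ of $W_{i-1}$. Hence $\wid(W_i)\le\wid(W_{i-1})+3$, and $\wid(W_i)\le3i$.
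\end{example}

\section{Bounded palindromic length}\label{sec:bounded}

Call a word \emph{symmetric} if it is a concatenation $pq$ of two palindromes. Its powers are then symmetric, since $(pq)^e=((pq)^{e-1}p)\,q$. We first show that a word of small width contains high powers of symmetric words only.

\begin{lemma}\label{lem:power}
Let $w$ have width at most $R$, where $R\ge1$. If $z^e$ is a factor of $w$ with $z\ne\varepsilon$ and $e\ge20R$, then $z$ is symmetric.
\end{lemma}

\begin{proof}
We have $\gpl(z^e)\le2R$, so $\norm{\widehat z^{\,e}}\le4R$ by Lemma~\ref{lem:pad}. By Lemma~\ref{lem:norm}(b), the word $\widehat z^{\,e}$ splits into at most $4R$ letters and at most $16R$ arms. Since $e\ge20R$, some arm has length at least $|\widehat z|$. This arm contains a conjugate of $\widehat z$ whose reversal lies in the opposite arm, and so is also a conjugate of $\widehat z$. Erasing $\#$, we see that $z^R$ is conjugate to $z$. So $z=pq$ with $qp=z^R=q^Rp^R$, and $p$ and $q$ are palindromes.
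\end{proof}

The next theorem answers Saarela's question. The equivalence of (b) and (c) is due to \cite{FPZ} for ultimately periodic words, and follows from \cite{Ruk} in general.

\begin{theorem}\label{thm:infinite}
For an infinite word $\mathbf x$, the following conditions are equivalent.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The prefixes of $\mathbf x$ have bounded palindromic length in the free group.
\item The factors of $\mathbf x$ have bounded palindromic length.
\item We have $\mathbf x=uz^\omega$ for a word $u$ and a nonempty symmetric word $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Under (c), every factor consists of a power of $z$ and at most $|u|+2|z|$ other letters, so (b) holds.

For the remaining implication, we show by induction on $j$ that an infinite word $\mathbf y$ with all prefixes in $F_j$ is ultimately periodic. There is no such word for $j=0$. Suppose that all prefixes of $\mathbf y$ lie in $F_{j+1}$, but not all lie in $F_j$.

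If all prefixes lie in $F_j^2$, remove the longest prefix that lies in $F_j$. Since greedy factorizations are shortest, all prefixes of the remaining word lie in $F_j$, and induction applies. Otherwise, take a prefix $p\notin F_j^2$. Every longer prefix is a factor of some $z^\omega$ with $z^3\in F_j^2$. Here $2|z|<|p|$, since $p$ is not a factor of $z^3$. So infinitely many prefixes share a period, and $\mathbf y$ is periodic.

Now assume (a), with bound $R$. By Theorem~\ref{thm:main}, all prefixes of $\widehat{\mathbf x}$ lie in $F_{800R}$. So $\widehat{\mathbf x}$ is ultimately periodic, and hence $\mathbf x=uz^\omega$ for some $u$ and $z\neq\varepsilon$. By Lemma~\ref{lem:power}, the word $z$ is symmetric.
\end{proof}

Because Theorem~\ref{thm:main} is about finite words, it also applies to languages that do not come from a single infinite word. Define the \emph{symmetric depth} in the same way as the depth, but allow the power $u^e$ only when $u$ is symmetric.

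\begin{theorem}\label{thm:lang}
For a set $L$ of finite words, the following conditions are equivalent.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The prefixes of the words of $L$ have bounded palindromic length in the free group.
\item The factors of the words of $L$ have bounded palindromic length.
\item The words of $L$ have bounded symmetric depth.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a).

Assume (a), with bound $R\ge1$. By Theorem~\ref{thm:main}, each $w\in L$ has an expression of depth at most $2400R$. Its subexpressions represent factors of $w$. By Lemma~\ref{lem:power}, each power $z^e$ in it with $z$ not symmetric has $e<20R$. Replace each such power by a balanced product of $e$ copies of $z$. This shows that $w$ has symmetric depth at most $2400R\lceil\log_2(20R)\rceil$, so (c) holds.

Finally, let $P_D$ be the supremum of $\pl$ over all factors of words of symmetric depth at most $D$. Then $P_0=1$. A factor of $uv$ is a product of a factor of $u$ and a factor of $v$. A factor of $z^e$ consists of a power of $z$ and at most two factors of $z$. Hence $P_{D+1}\le2P_D+2$, so $P_D\le3\cdot2^D-2$. Thus (c) implies (b).
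\end{proof}

In particular, a word of width $R$ has ordinary palindromic length at most $2^{O(R\log R)}$. By Example~\ref{ex}, any such bound must be at least exponential in $R$. We do not know whether the factor $\log R$ is needed.

\section{Sturmian words}\label{sec:sturm}

We end by showing that Theorem~\ref{thm:main} gives the correct order of growth for every Sturmian word, however large its powers are.

Let $d_0,d_1,\dots$ be positive integers. Put $S_{-1}=\texttt{1}$, $S_0=\texttt{0}$ and $S_{i+1}=S_i^{d_i}S_{i-1}$, and let $\ell_i=|S_i|$. We use three standard facts \citep[Chapter 2]{Lothaire}. Up to exchanging the letters, every Sturmian word has the same factors as such a limit $\mathbf s=\lim S_i$. The word $\mathbf s$ has $n+1$ factors of each length $n$. Each $S_i$ is symmetric. We also use the inequality $\pl(y)\le\pl(x)+\pl(xy)$, valid for all words $x$ and $y$ \citep[Lemma 6]{Saarela}.

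\begin{theorem}\label{thm:sturm}
Let $m\ge0$, and let $w$ be a factor of $\mathbf s$ with $\ell_m\le|w|<\ell_{m+1}$. Then
\[
\frac{m}{16800}\ \le\ \wid(w)\ \le\ \max\{\pl(u):u\text{ is a factor of }w\}\ \le\ 4m+20 .
\]
\end{theorem}

\begin{proof}
For $i\ge0$, the word $\mathbf s$ is a concatenation of copies of $S_i$ and $S_{i+1}$ in which no two copies of $S_i$ are adjacent. A factor of length at most $\ell_i$ lies within two consecutive copies. So it occurs in $S_{i+1}S_iS_{i+1}S_{i+1}$, hence in $S_{i+3}S_{i+2}$, and hence in $S_{i+4}$.

Likewise, $\mathbf s$ is a concatenation of copies of $S_{i+4}$ and $S_{i+5}$, both of which begin with $S_{i+4}$. So a factor of length at least $2\ell_{i+5}$ contains $S_{i+4}$. It therefore has $\ell_i+1$ factors of length $\ell_i$, and cannot have a period of at most $\ell_i$. Since $2\ell_i\le2\ell_{i+5}\le\ell_{i+7}$, induction on $D$ shows that a factor of depth at most $D$ has length at most $\ell_{7D}$. Thus $m\le7\dep(w)$, and the first inequality follows from Theorem~\ref{thm:main}. The second holds because $\gpl\le\pl$.

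The prefixes of $S_1$ have palindromic length at most $2$. For $i\ge1$, a prefix of $S_{i+1}$ is a power of the symmetric word $S_i$ followed by a prefix of $S_i$. So the prefixes of $S_i$ have palindromic length at most $2i$ for all $i\ge1$. Every factor $u$ of $w$ occurs in $S_{m+5}$, so $xu$ is a prefix of $S_{m+5}$ for some $x$. Hence $\pl(u)\le\pl(x)+\pl(xu)\le4(m+5)$.
\end{proof}

\end{document}
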